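\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Rb}{\mathbf{R}}
\newcommand{\Dk}{\Delta_{\mathfrak k}}
\newcommand{\Dp}{\Delta_{\mathfrak p}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}

\title[Casimir operators and the frame flow]{Casimir operators and the resolvent of the frame flow on hyperbolic 3-manifolds}
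\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guillarmou and K\"uster on the continuation, the poles and the growth of the frame flow resolvent of a closed hyperbolic $3$-manifold. The continuation comes from explicit formulas provided by the two Casimir operators of $\mathfrak{so}(1,3)$.
\end{abstract}

\maketitle

\section{Introduction}

The long time behavior of a hyperbolic flow can be read from the resolvent of its generator. For Anosov flows, anisotropic spaces give a meromorphic continuation of this resolvent to the whole plane \cite{BL07,FS11,DZ16}, and for geodesic flows in constant curvature the poles can be computed from spectra of Laplacians \cite{DFG15}. Frame flows are only partially hyperbolic and lie outside this theory.

Let $\M$ be a closed connected oriented hyperbolic $3$-manifold and $F\M$ its bundle of oriented orthonormal frames. The frame flow transports a frame in parallel along the geodesic tangent to its first vector. It commutes with the rotations of the other two vectors, and these form an additional neutral direction. If $X$ is the generator of the flow, the resolvent
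\begin{equation}\label{defR}
R(\la):=(-X-\la)^{-1}=-\int_0^\infty e^{-\la t}e^{-tX}\,dt,\qquad \Re\la>0,
\end{equation}
is bounded on $L^2(F\M)$. Our aim is a short proof of the following result, in which $\jp{\la}:=(1+|\la|^2)^{1/2}$.

\begin{theo}[Guillarmou--K\"uster \cite{GK21}]\label{th1}
Let $0=\nu_0,\nu_1,\dots,\nu_J$ be the eigenvalues below $1$ of the Laplacian $\Delta$ of $\M$, and put $\la_j:=\sqrt{1-\nu_j}-1$. There exist continuously embedded Hilbert spaces
\[C^\infty(F\M)\subset\HH^{1,1}\subset\HH^{1,0}\subset\D'(F\M)\]
for which $R(\la):\HH^{1,1}\to\HH^{1,0}$ has a meromorphic continuation to $\{\Re\la>-1\}$ with set of poles $\{\la_0,\dots,\la_J\}$. For all $\delta,r>0$ it satisfies
\[\|R(\la)\|_{\HH^{1,1}\to\HH^{1,0}}\leq C_{\delta,r}\jp{\la}^3\qquad\text{if }\ |\Im\la|>1,\quad -1+\delta<\Re\la<r.\]
\end{theo}

We prove this in Section \ref{sec:res} with the Sobolev spaces $H^{1}(F\M)$ and $H^{-1}(F\M)$, where the bound improves to $C_\delta/|\Im\la|$ (Theorem \ref{th2}). That proof uses neither microlocal analysis nor the classification of unitary representations. Guillarmou and K\"uster also give a refined statement, \cite[Theorem 2]{GK21}, for a specific scale of anisotropic spaces. In Section \ref{sec:aniso} we deduce it from Theorem \ref{th2}, with the same spaces and exponents (Theorem \ref{th3}), using only the basic pseudodifferential calculus. We take notation and the definition of these spaces from \cite{GK21}, but none of its results.

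The proof in \cite{GK21} splits functions into Fourier modes $n\in\Z$ for the rotations. Its main difficulty is a bound which is uniform in $n$ and $\Im\la$. This is obtained by contradiction, from the support and the horocyclic regularity of semiclassical measures for a twisted symplectic form. The poles are located separately, through a band structure and the Poisson transform for tensors of \cite{DFG15}. Our starting point is instead the identity
\[
(A-z^2)R(\la)=z+1-X+U_1^+R(\la+1)U_1^-+U_2^+R(\la+1)U_2^-,\qquad z=\la+1,
\]
where the $U_j^\pm$ are the horocyclic vector fields and $A$ is a self-adjoint operator built from the Casimir operator. The right side is already defined for $\Re\la>-1$, and $A-z^2$ is invertible there unless $\la$ is real. This gives the continuation and the bound off the real axis, for all modes at once. The second Casimir operator gives a similar identity, linear in $z$, which excludes poles when $n\neq0$. For $n=0$ the real poles are found by one commutator computation, and the maximum principle carries the continuation across the real axis.

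Using a Casimir operator to get a differential equation along the flow is a classical idea, going back to Bargmann and Harish-Chandra. Our identities are Laplace transforms of such equations. The closest precedents are Ratner's proof of the rate of mixing on surfaces \cite{Rat87}, and the work of Burger \cite{Bur90} and, for $\mathrm{SL}(2,\C)$, Edwards \cite{Edw17} on horospherical averages. The shift of $\la$ by horocyclic derivatives is the mechanism of \cite{DFG15}. What we add is the observation that self-adjointness of the two Casimir operators is enough for the uniform bounds, with no decomposition into irreducibles. Such decompositions underlie the exponential mixing theorems of Moore \cite{Moo87} and Pollicott \cite{Pol92}, the expansions of matrix coefficients and of their Laplace transforms in \cite{EO20,KKS26}, and Faure's Hilbert space models for surfaces \cite{Fau26}.

Our argument is tied to constant curvature, whereas the method of \cite{GK21} was designed with variable curvature in mind. For that setting we refer to the rapid mixing results of Ceki\'c--Lefeuvre \cite{CL24} and Pollicott--Zhang \cite{PZ24}, and to the recent preprint of Wu \cite{Wu26} on exponential mixing.

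\section{Setup and notation}

\subsection{Algebraic description of the frame bundle}
Let $G=\mathrm{SO}_0(1,3)$ and $K=\mathrm{SO}(3)$, so that $\M=\Gamma\backslash G/K$ and $F\M=\Gamma\backslash G$. In terms of the elementary matrices $E_{ab}$, $0\leq a,b\leq3$, we set
\[
X=E_{01}+E_{10},\quad V=E_{23}-E_{32},\quad P_j=-E_{0,j+1}-E_{j+1,0},\quad K_j=E_{j+1,1}-E_{1,j+1}
\]
and $U_j^\pm=P_j\pm K_j$ for $j=1,2$. (In \cite{GK21}, $V$ is called $R$.) One has
\begin{equation}\label{comm}
\begin{aligned}
{}[X,U_j^\pm]&=\pm U_j^\pm, &\quad [U_j^+,U_j^-]&=2X, &\quad [U_1^\pm,U_2^\mp]&=2V,\\
[X,V]&=[U_1^\pm,U_2^\pm]=0, & [V,U_1^\pm]&=-U_2^\pm, & [V,U_2^\pm]&=U_1^\pm,
\end{aligned}
\end{equation}
and in particular $[X,K_j]=P_j$ and $[K_j,P_j]=X$. These matrices act on $F\M$ as left invariant vector fields, which are skew-symmetric for the Haar measure. The frame flow is generated by $X$, and the orbits of $V$ are the circle fibers of $F\M$ over the unit tangent bundle $S\M$. Distributions on $S\M$ and on $\M$ will be identified with their pullbacks to $F\M$. Put
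\[
\Dp:=-X^2-P_1^2-P_2^2,\qquad \Dk:=-V^2-K_1^2-K_2^2,\qquad \Delta_F:=\Dp+\Dk .
\]
On functions on $\M$ we have $\Dp=\Delta$ and $\Dk=0$. On functions on $S\M$, the operator $\Dk$ is the Laplacian of the unit spheres $S_x\M$. The operator $\Delta_F$ is elliptic, and we use it to define the Sobolev spaces $H^s:=(1+\Delta_F)^{-s/2}L^2(F\M)$.

\subsection{Casimir operators and Fourier modes}
With $Y:=X-1$, the two Casimir operators are
\begin{equation}\label{cas}
\Omega_1:=Y^2-V^2+U_1^+U_1^-+U_2^+U_2^-,\qquad \Omega_2:=2VY+U_1^+U_2^--U_2^+U_1^-.
\end{equation}
Expanding $U_j^\pm=P_j\pm K_j$ gives their more familiar form
\begin{equation}\label{cas2}
\Omega_1=1-\Dp+\Dk,\qquad \Omega_2=2(VX+K_1P_2-K_2P_1).
\end{equation}
We recall their basic property.

\begin{lemma}\label{lem:cas}
The operators $\Omega_1,\Omega_2$ are symmetric and commute with $\mathfrak{so}(1,3)$, hence with the right action of $G$.
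\end{lemma}
\begin{proof}
Each product in \eqref{cas2} has two commuting skew-symmetric factors, which gives the symmetry. By \eqref{comm}, both operators commute with $V$, and
\begin{align*}
[\Omega_1,U_1^-]&=(1-2X)U_1^-+(2VU_2^--U_1^-)+(2XU_1^--2VU_2^-)=0,\\
[\Omega_2,U_1^-]&=(-2VU_1^--2XU_2^-)+(2XU_2^-+2VU_1^-)=0.
\end{align*}
The automorphism which fixes $V,K_j$ and changes the sign of $X,P_j$ sends $(\Omega_1,\Omega_2,U_1^-)$ to $(\Omega_1,-\Omega_2,-U_1^+)$, so they also commute with $U_1^+$. Finally, $V$ and $U_1^\pm$ generate the Lie algebra.
\end{proof}

Since $\Delta_F=1-\Omega_1+2\Dk$ and $[\Dk,V]=0$, the symmetric operators $\Delta_F,iV,\Omega_1,\Omega_2$ commute. The eigenspaces of $\Delta_F$ are finite dimensional, so $L^2(F\M)$ has an orthonormal basis $\BB$ of smooth joint eigenfunctions. It is an orthogonal basis of every $H^s$. Consequently, if $Z$ is $\Omega_2$ or
\[A:=\Omega_1+V^2=Y^2+U_1^+U_1^-+U_2^+U_2^-,\]
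then $Z-w$ is invertible on $\D'(F\M)$ for $w\in\C\setminus\R$, and
\begin{equation}\label{sa}
\|(Z-w)^{-1}\|_{H^s\to H^s}\leq |\Im w|^{-1}.
\end{equation}
For $n\in\Z$ we write $\pi_n$ for the projection onto the Fourier mode $\ker(V-in)$. It is orthogonal in every $H^s$.

\section{Resolvent of the frame flow}\label{sec:res}

In this section we prove the following statement, which contains Theorem \ref{th1}.

\begin{theo}\label{th2}
The family $R(\la):H^1\to H^{-1}$ continues meromorphically to $\{\Re\la>-1\}$. Its poles are exactly the $\la_j$. They are simple, and the rank of the residue at $\la_j$ is $\dim\ker(\Delta-\nu_j)$. For $n\neq0$ the family $R(\la)\pi_n$ has no poles. If $\delta>0$ and $\Re\la\geq-1+\delta$, then
\begin{equation}\label{bounds}
\|R(\la)\|_{H^1\to H^{-1}}\leq\frac{C_\delta}{|\Im\la|}\quad(\la\notin\R),\qquad
\|R(\la)\pi_n\|_{H^1\to H^{-1}}\leq\frac{C_\delta}{|n|}\quad(n\neq0).
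\end{equation}
\end{theo}

\subsection{Two identities in $\Re\la>0$}
We write $z=\la+1$ throughout. By \eqref{comm} we have $U_j^\pm e^{-tX}=e^{\pm t}e^{-tX}U_j^\pm$. Inserting this in \eqref{defR}, we get for $\Re\la>0$ and $f\in C^\infty(F\M)$ the equalities of distributions
\begin{equation}\label{shift}
R(\la)U_j^+f=U_j^+R(z)f,\qquad U_j^-R(\la)f=R(z)U_j^-f.
\end{equation}
As $e^{-tX}$ is unitary, $\|R(z)\|_{L^2\to L^2}\leq1/\Re z$. Hence the operators
\[B_{jk}(z):=U_j^+R(z)U_k^-:H^1\to H^{-1}\]
are holomorphic in all of $\{\Re z>0\}=\{\Re\la>-1\}$, with norm at most $C/\Re z$.

\begin{lemma}\label{lem:id}
For $\Re\la>0$ and $f\in C^\infty(F\M)$,
\begin{align}
(A-z^2)R(\la)f&=\big(z-Y+B_{11}(z)+B_{22}(z)\big)f,\label{id1}\\
(\Omega_2+2zV)R(\la)f&=\big(-2V+B_{12}(z)-B_{21}(z)\big)f.\label{id2}
\end{align}
\end{lemma}
\begin{proof}
From $X+\la=Y+z$ and \eqref{shift} we obtain, on smooth functions,
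\[
R(\la)Y=-1-zR(\la),\qquad R(\la)Y^2=z-Y+z^2R(\la),\qquad R(\la)U_j^+U_k^-=B_{jk}(z).
\]
The operators $A,\Omega_2,V$ commute with the flow. It remains to write $AR(\la)f=R(\la)Af$ and $\Omega_2R(\la)f=R(\la)\Omega_2f$, and to expand the right sides using \eqref{cas}.
\end{proof}

\subsection{Resonant states and Laplace eigenfunctions}
The residues of $R(\la)$ will take values in the spaces
\[
\Res(\la):=\{u\in\D'(F\M)\,|\,(X+\la)u=Vu=U_1^-u=U_2^-u=0\}.
\]
A distribution $u$ on $S\M$ has an expansion $u=\sum_{\ell\geq0}u_\ell$ in fiberwise spherical harmonics, with $\Dk u_\ell=\ell(\ell+1)u_\ell$. The term $u_0\in\D'(\M)$ is the average of $u$ over $K$. The operator $X$ maps degree $\ell$ into the sum of the degrees $\ell-1$ and $\ell+1$, see \cite{GuKa80}. Indeed, over the center of a normal coordinate system with its radially parallel frame one has $X=\sum v_i\partial_{x_i}$, and multiplication by $v_i$ has this property on the sphere.

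The next lemma is the injectivity statement in the scalar case of the correspondence of \cite{DFG15}. We give a direct proof, in the spirit of the Fourier series argument for surfaces in \cite{GHW18}.

\begin{lemma}\label{lem:inj}
If $\Re\la>-1$, then $u\mapsto u_0$ maps $\Res(\la)$ injectively into $\ker(\Delta-1+z^2)$.
\end{lemma}
\begin{proof}
Let $u\in\Res(\la)$. Then $\Omega_1u=z^2u$ by \eqref{cas}. Averaging over $K$ and using \eqref{cas2} gives $(1-\Delta)u_0=z^2u_0$.

The commutation relations give $[\Dk,X]=2K_1P_1+2K_2P_2-2X$. Since $P_ju=K_ju$ and $Vu=0$, we get $[\Dk,X]u=-2\Dk u+2\la u$, that is,
\begin{equation}\label{XDk}
X\Dk u=(2-\la)\Dk u-2\la u.
\end{equation}
Suppose that $u\neq0$, and let $\ell$ be the lowest degree with $u_\ell\neq0$. The distribution $w:=\big(\Dk-(\ell+1)(\ell+2)\big)u$ has no component of degree $\ell\pm1$. Thus by \eqref{XDk},
\[
0=(Xw)_\ell=\big((2-\la)\ell(\ell+1)-2\la+\la(\ell+1)(\ell+2)\big)u_\ell=2\ell(\ell+z)u_\ell.
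\]
As $\Re z>0$, this forces $\ell=0$.
\end{proof}

\subsection{Spectral gap}
\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Step 1: non-real $\la$.} For $\Re\la>0$ and $\la\notin\R$, we solve \eqref{id1} in the form
\[
R(\la)=-z^{-1}+(A-z^2)^{-1}\big(z^{-1}A-Y+B_{11}(z)+B_{22}(z)\big).
\]
Since $\Im z^2=2\Re z\Im z$, \eqref{sa} shows that the right side is a holomorphic family $H^1\to H^{-1}$ on the two quadrants $\{\Re z>0,\ \pm\Im z>0\}$. For $\Re z\geq\delta$ the last factor is uniformly bounded from $H^1$ to $H^{-1}$, and the first bound in \eqref{bounds} follows.

\emph{Step 2: the modes $n\neq0$.} By \eqref{id2},
\[
R(\la)\pi_n=(\Omega_2+2inz)^{-1}\big(-2V+B_{12}(z)-B_{21}(z)\big)\pi_n .
\]
Here $\Im(2inz)=2n\Re z$. By \eqref{sa}, the right side is holomorphic on the whole half-plane $\{\Re z>0\}$ and satisfies the second bound in \eqref{bounds}.

\emph{Step 3: basis vectors in the mode $n=0$.} Let $f\in\BB$ satisfy $Vf=0$ and $Af=af$, where $a\in\R$. Then $AR(\la)f=aR(\la)f$, and \eqref{id1} reads
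\[R(\la)f=(a-z^2)^{-1}\big(z-Y+B_{11}(z)+B_{22}(z)\big)f.\]
This is holomorphic in $\{\Re z>0\}$, except possibly for a simple pole at $z=\sqrt a$ when $a>0$. The relations
\begin{equation}\label{resid}
(X+\la)R(\la)f=-f,\qquad VR(\la)f=0,\qquad U_j^-R(\la)f=R(z)U_j^-f
\end{equation}
persist under analytic continuation, and their right sides have no pole. So the residue belongs to $\Res(\sqrt a-1)$. By Lemma \ref{lem:inj} it vanishes unless $1-a$ is an eigenvalue of $\Delta$, that is, unless $\sqrt a-1$ is one of the $\la_j$.

\emph{Step 4: crossing the real axis.} Let $q(\la)$ be the product of the distinct factors $\la-\la_j$, and let $f$ be a finite linear combination of elements of $\BB$. By Steps 2 and 3, the $H^{-1}$-valued function
\[g(z):=(z-\delta)(z-2)\,q(\la)R(\la)f,\qquad 0<\delta<1,\]
is holomorphic in $\{\Re z>0\}$. Consider the rectangle $\{\delta\leq\Re z\leq2,\ |\Im z|\leq1\}$. On its vertical sides one of the first two factors has modulus $|\Im z|$. Step 1 therefore gives $\|g(z)\|_{H^{-1}}\leq C_\delta\|f\|_{H^1}$ on the whole boundary, and by the maximum principle also inside. Such $f$ are dense in $H^1$, and $\delta$ is arbitrary. Hence $q(\la)R(\la)$ extends to a locally bounded family of operators $H^1\to H^{-1}$ on $\{\Re z>0\}$. This family is holomorphic because it is so on a dense subspace.

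\emph{Step 5: the residues.} Let $\Pi_j$ be the residue at $\la_j$. By Step 2 and \eqref{resid}, its range lies in $\Res(\la_j)$, so its rank is at most $\dim\ker(\Delta-\nu_j)$ by Lemma \ref{lem:inj}. Conversely, let $\Delta\phi=\nu_j\phi$ and $s:=\la_j+1\in(0,1]$. The mean $c(t):=(e^{-tX}\phi)_0$ of $\phi$ over spheres of radius $t$ solves the radial equation $c''+2\coth(t)c'+\nu_jc=0$ with $c(0)=\phi$. Thus
\[c(t)=\frac{\sinh(st)}{s\sinh t}\,\phi=\big(s^{-1}e^{\la_jt}+O(e^{-t})\big)\phi .\]
By \eqref{defR} we get $(\Pi_j\phi)_0=-\phi/s$, which gives the opposite inequality for the rank.
\end{proof}

Theorem \ref{th1} follows with $\HH^{1,1}=H^1$ and $\HH^{1,0}=H^{-1}$.

\section{Resolvent estimates on anisotropic spaces}\label{sec:aniso}

We now transfer Theorem \ref{th2} to the spaces of \cite{GK21}. At high frequency the weight defining these spaces gives the estimate by itself, and the remaining frequencies are controlled by \eqref{bounds}. In this section all constants are independent of $n$, and $\|\cdot\|$ denotes the $L^2$ norm or the corresponding operator norm.

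\subsection{Definition of the Hilbert spaces}
Let $L_n^2:=\pi_nL^2(F\M)$ and $C_n^\infty:=\pi_nC^\infty(F\M)$. Their elements are sections of the $n$-th power of a Hermitian line bundle over $S\M$. Set $h:=1/|n|$ for $n\neq0$ and $h:=2$ for $n=0$. On the $n$-th mode we put $\Lambda:=(1+h^2\Delta_F)^{1/2}$ and $H^s_h:=\Lambda^{-s}L_n^2$. Since $\Delta_F\geq n^2$ there,
\begin{equation}\label{scale}
\|f\|_{H_h^{\pm1}}\asymp h^{\pm1}\|f\|_{H^{\pm1}},\qquad f\in C_n^\infty.
\end{equation}

For $\xi\in T^*(S\M)$ let $\xi_0:=\xi(X)$, $\xi_\pm:=(\xi(U_1^\pm)^2+\xi(U_2^\pm)^2)^{1/2}$ and $|\xi|^2:=\xi_0^2+\xi_+^2+\xi_-^2$. The lift $\Phi_t$ of the geodesic flow to $T^*(S\M)$ preserves $\xi_0$ and multiplies $\xi_\pm$ by $e^{\pm t}$. We fix an escape function $\GG=m\log\varrho$ as in \cite[Lemma 1.2]{FS11}. This means that $m$ and $\varrho>0$ are smooth and that, for large $|\xi|$:
\begin{itemize}
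\item $m$ and $\varrho$ are homogeneous of degrees $0$ and $1$;
\item $m=1$ near $E_s^*=\{\xi_0=\xi_+=0\}$ and $m=-1$ near $E_u^*=\{\xi_0=\xi_-=0\}$;
\item $m$ and $\GG$ are non-increasing along $\Phi_t$.
\end{itemize}
As a generic orbit runs from $E_s^*$ to $E_u^*$, we have $|m|\leq1$ for large $|\xi|$.

A local section of $F\M\to S\M$ trivializes all the line bundles at once. Let $\Psi^k$ be the class of families of operators on $C_n^\infty$, $n\in\Z$, which in such trivializations have the form $a_n(x,hD_x)$ with
\[|\partial_x^\alpha\partial_\xi^\beta a_n|\leq C_{\alpha\beta}\jp{\xi}^{k+|\alpha|/4-3|\beta|/4},\]
up to remainders bounded uniformly from $H_h^{-s}$ to $H_h^s$ for all $s$. The order $k$ may be a smooth function of $(x,\xi)$, homogeneous of degree $0$ for large $|\xi|$. Principal symbols are taken modulo order $k-\frac12$. A change of trivialization conjugates by a factor $e^{in\vartheta(x)}$. This shifts $\xi$ by the bounded covector $hn\,d\vartheta$, so it affects neither the class nor the principal symbol. Locally, $e^{-tX}$ is a change of variables followed by multiplication by such a factor. The standard calculus therefore applies uniformly in $n$; see \cite{Zwo12}, the appendix of \cite{FRS08} for variable orders, and \cite{Cha00} for powers of a line bundle. We use the following facts.
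\begin{enumerate}
\item[(a)] Under composition, orders add and principal symbols multiply. Adjoints have the conjugate principal symbol. For constant $k$, elements of $\Psi^k$ are uniformly bounded from $H_h^s$ to $H_h^{s-k}$.
\item[(b)] (Egorov.) If $Z\in\Psi^k$ has principal symbol $a$, then $e^{tX}Ze^{-tX}\in\Psi^{k\circ\Phi_t}$, uniformly for bounded $t$, with principal symbol $a\circ\Phi_t$.
\item[(c)] (G\aa rding.) If the principal symbol of $Z=Z^*\in\Psi^0$ is bounded below by a positive constant for large $|\xi|$, then $\jp{Zv,v}\geq-C\|\Lambda^{-1}v\|^2$.
\end{enumerate}

Fix $N\geq1$. As in \cite{GK21}, let $W=W_n\in\Psi^{Nm}$ be a quantization of $e^{N\GG}$, chosen invertible on $C_n^\infty$ for every $n$. The symbol is elliptic everywhere, so the parametrix construction gives $W^{-1}\in\Psi^{-Nm}$, with principal symbol $e^{-N\GG}$. The spaces $\HH^{Nm,k}$ are defined by the norms
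\[\|f\|^2_{\HH^{Nm,k}}:=\sum_{n\in\Z}\jp{n}^{2k}\|W_n\pi_nf\|^2 .\]
Since $W^{\pm1}\in\Psi^N$, we have continuous inclusions $H^{N+1}\subset\HH^{Nm,1}\subset\HH^{Nm,0}\subset H^{-N}$. The spaces called $\HH^{1,1}$ and $\HH^{1,0}$ in \cite{GK21} are those with $N=1$.

\begin{theo}\label{th3}
For every $N\geq1$, the family $R(\la):\HH^{Nm,1}\to\HH^{Nm,0}$ continues meromorphically to $\{\Re\la>-1\}$, with poles as described in Theorem \ref{th2}. For all $\delta,r>0$,
\[\|R(\la)\|_{\HH^{Nm,1}\to\HH^{Nm,0}}\leq C_{\delta,r}\jp{\la}^{2N+1}\qquad\text{if }\ |\Im\la|>1,\quad -1+\delta<\Re\la<r.\]
\end{theo}

\subsection{A high frequency estimate}
Put
\[\Xb:=WXW^{-1},\qquad \TT_t:=We^{-tX}W^{-1},\qquad S_\la:=\big(\jp{h\la}\Lambda^{-1}\big)^{N+1}.\]
For $t\geq0$, (a) and (b) show that $Q_t:=e^{tX}\TT_t$ belongs to $\Psi^{N(m\circ\Phi_t-m)}\subset\Psi^0$ and has principal symbol $b_t:=e^{N(\GG\circ\Phi_t-\GG)}$. In particular $\TT_t$ is a strongly continuous semigroup on $L_n^2$, bounded uniformly in $n$ on bounded time intervals.

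The following is a variant of the estimate behind the Fredholm theory of \cite{FS11}. We prove it with the propagator, in the manner of \cite{FRS08,GBL20}.

\begin{lemma}\label{lem:hf}
For each $\delta\in(0,1)$ there is $C$ such that, for $\Re\la\geq-1+\delta$ and $v\in C_n^\infty$,
\[\|v\|\leq C\|(\Xb+\la)v\|+C\|S_\la v\|,\qquad \|v\|\leq C\|(\Xb+\la)^*v\|+C\|S_\la v\|.\]
\end{lemma}
\begin{proof}
Choose $\theta\in(0,1)$ such that $m=\pm1$ whenever $|\xi|$ is large and $\max(|\xi_0|,\xi_\pm)\leq\theta\xi_\mp$. Given $T>0$, let $\eps:=\theta e^{-T}/2$. Consider the orbit segment $(\Phi_t\xi)_{0\leq t\leq T}$ of a covector with $|\xi_0|\leq\eps|\xi|$, where $|\xi|$ is large depending on $T$. Along it $|\xi_0|\leq\theta\max(\xi_+,\xi_-)$, and the ratio $\xi_+/\xi_-$ is multiplied by $e^{2t}$. So $[0,T]$ splits into three consecutive intervals, some possibly empty. On the first, $\xi_+\leq\theta\xi_-$ and $\GG=\log\xi_-+O(1)$. The second has length at most $\log(1/\theta)$, and $\GG$ does not increase on it. On the third, $\xi_-\leq\theta\xi_+$ and $\GG=-\log\xi_++O(1)$. Therefore
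\[\GG(\Phi_T\xi)-\GG(\xi)\leq C_0-T,\]
with $C_0>0$ independent of $T$. Now fix $T:=(C_0+\log4)/\delta$ and let $\kappa:=e^{C_0-T}=\frac14e^{-(1-\delta)T}$. As $N\geq1$, we have $b_T\leq\kappa$ at the covectors just considered, while $b_T\leq1$ at all large covectors. Hence
\[b_T^2\leq\kappa^2+2\eps^{-2}\xi_0^2/\jp{\xi}^2\qquad\text{for large }|\xi|.\]

Let $E\in\Psi^{-1}$ have principal symbol $\jp{\xi}^{-1}$. Then $D:=hE\Xb\in\Psi^0$ has principal symbol $i\xi_0/\jp{\xi}$. We apply (c) to $4\kappa^2+2\eps^{-2}D^*D-Q_T^*Q_T$ and write $D=hE(\Xb+\la)-h\la E$, to get
\[\|\TT_Tv\|=\|Q_Tv\|\leq2\kappa\|v\|+C\|(\Xb+\la)v\|+C\jp{h\la}\|\Lambda^{-1}v\|.\]
We insert this in the identity
\[v=e^{-\la T}\TT_Tv+\int_0^Te^{-\la t}\TT_t(\Xb+\la)v\,dt.\]
Since $2\kappa|e^{-\la T}|\leq\frac12$, we obtain $\|v\|\leq C\|(\Xb+\la)v\|+C\jp{h\la}\|\Lambda^{-1}v\|$. By the spectral theorem, $\jp{h\la}\|\Lambda^{-1}v\|\leq\eta\|v\|+\eta^{-N}\|S_\la v\|$ for every $\eta>0$. Taking $\eta$ small proves the first inequality.

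Passing to $\Xb^*$ replaces $(X,W,m)$ by $(-X,(W^*)^{-1},-m)$. These satisfy the same hypotheses with $\xi_+$ and $\xi_-$ exchanged, so the second inequality follows as well.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Fix $n$. The dense subspace $C_n^\infty$ is invariant under $\TT_t$ and $\TT_t^*$. It is therefore a core for their generators \cite[Proposition II.1.7]{EN00}, which we still denote by $-\Xb$ and $-\Xb^*$, and Lemma \ref{lem:hf} holds on their full domains. Write $\Rb_n(\la):=(-\Xb-\la)^{-1}$ for the resolvent on $L_n^2$.

Let $\mathcal O$ be the half-plane $\{\Re\la>-1\}$, with the points $\la_j$ removed if $n=0$. Let $\mathcal O'$ be the connected component of $\mathcal O\setminus\operatorname{Spec}(-\Xb)$ which contains all $\la$ of large real part. On $\mathcal O'$ we have $\Rb_n(\la)=WR(\la)W^{-1}$ on smooth functions: this holds for large $\Re\la$ by \eqref{defR}, and both sides are holomorphic by Theorem \ref{th2}. For $\la\in\mathcal O'$ with $\Re\la\geq-1+\delta$, the two inequalities of Lemma \ref{lem:hf} give in turn
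\[
\|\Rb_n(\la)\|\leq C+C\|S_\la\Rb_n(\la)\|=C+C\|\Rb_n(\la)^*S_\la\|\leq C+C\|S_\la\|+C\|S_\la\Rb_n(\la)S_\la\|.
\]
By (a), the operators $W^{-1}\Lambda^{-N-1}:L_n^2\to H_h^1$ and $\Lambda^{-N-1}W:H_h^{-1}\to L_n^2$ are uniformly bounded. With \eqref{scale} we conclude that
\begin{equation}\label{transfer}
\|\Rb_n(\la)\|\leq C\jp{h\la}^{N+1}+Ch^{-2}\jp{h\la}^{2N+2}\,\|R(\la)\pi_n\|_{H^1\to H^{-1}}.
\end{equation}
By Theorem \ref{th2} the right side is locally bounded on $\mathcal O$, whereas the norm of a resolvent blows up at the spectrum. Thus $\mathcal O'$ has no boundary point in the connected set $\mathcal O$, and $\mathcal O'=\mathcal O$.

Suppose now that $-1+\delta\leq\Re\la\leq r$ and $\max(|n|,|\Im\la|)\geq1$. Then \eqref{bounds} gives
\[\|R(\la)\pi_n\|_{H^1\to H^{-1}}\leq\frac{C_\delta}{\max(|n|,|\Im\la|)}\leq\frac{C_{\delta,r}\,h}{\jp{h\la}},\]
and \eqref{transfer} becomes
\begin{equation}\label{final}
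\|\Rb_n(\la)\|\leq C_{\delta,r}\jp{n}\jp{h\la}^{2N+1}.
\end{equation}
The direct sum of the operators $W_n^{-1}\Rb_n(\la)W_n$ over $n\neq0$ is therefore locally bounded from $\HH^{Nm,1}$ to $\HH^{Nm,0}$ on $\{\Re\la>-1\}$. It is holomorphic because each summand is. For $n=0$, \eqref{transfer} shows that $\Rb_0(\la)$ has at most a simple pole at $\la_j$. Its residue agrees with $W\Pi_jW^{-1}$ on the dense subspace $C_0^\infty$ of $L_0^2$, so it has the same rank as $\Pi_j$. Finally, since $h\leq2$, the bound in Theorem \ref{th3} follows from \eqref{final}.\qed

\end{document}
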